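\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Convex bodies with the same projection functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A convex body in $\R^d$ is in general not determined, up to translation and reflection, by its projection functions $v_1,\dots,v_{d-1}$. We describe this ambiguity completely for bodies of class $C^2_+$ and $d\ge5$, without any symmetry assumption. If two such bodies have proportional $i$th and proportional $j$th projection functions, $1\le i<j\le\max\{2,d-4\}$, then after a dilatation they differ only by exchanging curvature data at antipodal normal vectors. Under a nondegeneracy condition, one projection function $v_k$, $3\le k\le d-4$, already suffices. Uniqueness theorems for analytic bodies follow, including one for bodies with congruent projections. For arbitrary convex bodies, we show that $v_1$ and $v_2$ determine all other projection functions, the volume, and the value of every even, continuous, translation invariant valuation.
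\end{abstract}

\section{Introduction}

For a convex body $K\subset\R^d$, $d\ge3$, and $k\in\{1,\dots,d\}$, let
$$v_k(K,E)=V_k(K|E),\qquad E\in G(d,k),$$
be the $k$-volume of the orthogonal projection of $K$ onto the subspace $E$. Goodey, Hinderer, Hug, Rataj and Weil \cite{GHHRW} showed how this projection function is obtained from a flag measure of $K$. We consider the opposite direction and ask how much of $K$ can be recovered from its projection functions.

These functions do not change if $K$ is translated or replaced by $-K$. By Aleksandrov's projection theorem, each $v_k$ with $k<d$ determines a centrally symmetric body among such bodies, up to translation. Without symmetry, even all projection functions together fail to determine a body, as was shown by Campi \cite{Campi}, Gardner and Vol\v{c}i\v{c} \cite{GV}, and Goodey, Schneider and Weil \cite{GSW2}; see also \cite{Ga,GSW1}.

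Positive results are mainly of two kinds. Some concern bodies in general position, or most bodies in the Baire sense \cite{Bauer,GSW2,Schn98}. Others assume that one of the two bodies is centrally symmetric. In particular, Howard and Hug \cite{HH} proved that two bodies of class $C^2_+$, one of them centrally symmetric, are homothetic if their $i$th and $j$th projection functions are proportional, $1\le i<j\le d-1$, unless $(i,j)$ is $(1,d-1)$ or $(d-2,d-1)$. Versions with less smoothness appear in \cite{How,Hug}. Our aim is to find out what happens if neither body is symmetric.

For $K$ of class $C^2_+$ and $u\in S^{d-1}$, let $H_K(u)$ be the Hessian of the support function $h_K$, regarded as a positive definite bilinear form on $u^\perp$. Then $H_{-K}(u)=H_K(-u)$. We call a body $L$ of class $C^2_+$ a {\it local reflection} of $K$ if
\begin{equation}\label{locref}
\{H_L(u),H_L(-u)\}=\{H_K(u),H_K(-u)\}
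\end{equation}
for all $u\in S^{d-1}$. For example, let $f,g$ be smooth odd functions on the sphere with disjoint supports. For small $\varepsilon$, the bodies with support functions $1+\varepsilon(f+g)$ and $1+\varepsilon(f-g)$ are local reflections of each other. This is the familiar way of producing bodies with equal projection functions.

Our first result concerns a single projection function. We call $u$ {\it ordinary} for $K$ if every eigenvalue of $H_K(-u)$ relative to $H_K(u)$ has multiplicity less than $d-3$.

\begin{theorem}\label{TH1}
Let $3\le k\le d-4$, and let $K,L$ be of class $C^2_+$ with $v_k(K,\cdot)=v_k(L,\cdot)$. Then \eqref{locref} holds at every ordinary direction of $K$. If these directions are dense, then $L$ is a local reflection of $K$.
\end{theorem}

Some condition on $K$ is needed here, since there are nonspherical bodies of revolution for which $v_k$ is constant \cite{Fi}. Our main result says that a second projection function makes any such condition unnecessary.

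\begin{theorem}\label{TH2}
Let $d\ge5$ and $1\le i<j\le\max\{2,d-4\}$, and let $K,L$ be of class $C^2_+$. If
$$v_i(L,\cdot)=\alpha\,v_i(K,\cdot),\qquad v_j(L,\cdot)=\beta\,v_j(K,\cdot)$$
with constants $\alpha,\beta>0$, then $\beta^{-1/j}L$ is a local reflection of $K$. Conversely, a local reflection of $K$ has the same projection functions and the same volume as $K$.
\end{theorem}

If $K$ is centrally symmetric, its only local reflections are its translates, and we recover the theorem of Howard and Hug in this range of indices. For $K$ with a $C^3$ support function, Proposition \ref{count} lists all local reflections.

Theorem \ref{TH2} shows that two projection functions determine all the others. For the pair $(1,2)$, this does not require smoothness.

\begin{theorem}\label{TH3}
Let $K,L\subset\R^d$ be arbitrary convex bodies with $v_1(K,\cdot)=v_1(L,\cdot)$ and $v_2(K,\cdot)=v_2(L,\cdot)$. Then $\varphi(K)=\varphi(L)$ for every even, continuous, translation invariant valuation $\varphi$. In particular, $K$ and $L$ have the same projection functions and the same volume.
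\end{theorem}

For analytic bodies, the ambiguity disappears. Part (c) of the following corollary concerns the problem of Nakajima and S\"uss on congruent projections, which has a negative answer in general \cite{Zh}.

\begin{koro}\label{COR}
Let $d\ge5$, and let $K,L$ be of class $C^2_+$ with real analytic support functions. Each of the following conditions implies that $L$ is a translate of $K$ or of $-K$:
\begin{itemize}
\item[\rm(a)] $v_i$ and $v_j$ agree for $K$ and $L$, for a pair $(i,j)$ as in Theorem \ref{TH2};
\item[\rm(b)] $v_k$ agrees for $K$ and $L$, for some $3\le k\le d-4$, and $K$ has at least one ordinary direction;
\item[\rm(c)] for some $2\le k\le d-2$, the projections $K|E$ and $L|E$ are congruent for all $E\in G(d,k)$.
\end{itemize}
\end{koro}

Our results do not reach the highest indices. In particular, they do not settle Nakajima's problem on bodies of constant width and constant brightness for $d\ge4$.

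The paper is organized as follows. In Section 2 we translate the equality of projection functions into a relation between four bilinear forms. This relation is analysed in Section 3, which proves Theorem \ref{TH1}. Sections 4 and 5 contain the proofs of Theorems \ref{TH2} and \ref{TH3}. Section 6 gives the uniqueness results, and the last section discusses the hypotheses.

\section{Preliminaries}

For standard notions from convex geometry we refer to \cite{S}. We put $n=d-1$. A body is of class $C^2_+$ if and only if its support function is $C^2$ on $\R^d\setminus\{0\}$ and $H_K(u)$ is positive definite for all $u$. The field $H_K$ determines $K$ up to translation.

For a symmetric bilinear form $H$ on a vector space $V$, the form $\wedge^kH$ on $\bigwedge^kV$ is defined by
$$\wedge^kH(v_1\wedge\dots\wedge v_k,\,w_1\wedge\dots\wedge w_k)=\det\big(H(v_r,w_s)\big).$$
For numbers $x_r$ and an index set $I$, we write $x_I=\prod_{r\in I}x_r$.

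For $K$ of class $C^2_+$, the flag measure $\psi_k(K,\cdot)$ of \cite{GHHRW} has the density $\wedge^kH_K(u)(\xi,\xi)$, where $\xi$ is a simple unit $k$-vector in $u^\perp$. The next lemma says that $v_k$ carries the same information as the even part of this measure. For centrally symmetric $K$, it is due to Howard and Hug \cite{HH}.

\begin{lem}\label{local}
Let $K,L$ be of class $C^2_+$, $1\le k\le d-1$ and $\alpha>0$. Then $v_k(L,\cdot)=\alpha v_k(K,\cdot)$ if and only if
\begin{equation}\label{wedge}
\wedge^kH_L(u)+\wedge^kH_L(-u)=\alpha\big(\wedge^kH_K(u)+\wedge^kH_K(-u)\big),\qquad u\in S^{d-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $M\in G(d,k+1)$. The surface area measure of $K|M$ in $M$ has the density $\wedge^kH_K(u)(\xi,\xi)$, where the unit $k$-vector $\xi$ represents $M\cap u^\perp$. By Cauchy's formula and the injectivity of the cosine transform on even measures, $v_k(L,\cdot)=\alpha v_k(K,\cdot)$ holds on the hyperplanes of $M$ if and only if the even parts of the two densities are related by the factor $\alpha$. Hence the condition on $v_k$ is equivalent to $\Delta(\xi,\xi)=0$ for all $u$ and all simple $\xi\in\bigwedge^ku^\perp$, where $\Delta$ is the difference of the two sides of \eqref{wedge}.

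Diagonalizing each of the four forms in an orthonormal basis, we can write $\Delta=\sum_l c_l\,\xi_l\otimes\xi_l$ with simple $k$-vectors $\xi_l$. If $\Delta$ vanishes on simple vectors, then $\|\Delta\|^2=\sum_lc_l\Delta(\xi_l,\xi_l)=0$.
\end{proof}

An endomorphism $X$ of $V$ acts on $\bigwedge^kV$ by
$$X^{(k)}(v_1\wedge\dots\wedge v_k)=\sum_r v_1\wedge\dots\wedge Xv_r\wedge\dots\wedge v_k .$$
If $X$ is self-adjoint for $H$, then so is $e^{tX}$, and differentiation at $t=0$ shows that $X^{(k)}$ is self-adjoint for $\wedge^kH$.

\begin{lem}\label{adj}
Let $e_1,\dots,e_n$ be a basis of $V$, and let $D$ be a bilinear form on $\bigwedge^kV$ which is diagonal in the induced basis $(e_I)$, with entries $d_I$. Suppose that $Xe_r=\sum_sX_{sr}e_s$ and that $X^{(k)}$ is self-adjoint for $D$. Then
$$X_{sr}\,d_{J\cup\{s\}}=X_{rs}\,d_{J\cup\{r\}}$$
for all $r\ne s$ and all $(k-1)$-sets $J$ containing neither $r$ nor $s$.
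\end{lem}

\begin{proof}
The coefficient of $e_s\wedge e_J$ in $X^{(k)}(e_r\wedge e_J)$ is $X_{sr}$. So the left side equals $D(X^{(k)}(e_r\wedge e_J),e_s\wedge e_J)$, and the right side equals $D(e_r\wedge e_J,X^{(k)}(e_s\wedge e_J))$.
\end{proof}

We also need the classical lemma behind the Beez--Killing theorem.

\begin{lem}\label{BK}
Let $A,B$ be symmetric forms with $\wedge^2A=\wedge^2B$. If $\rk A\ge3$, then $B=\pm A$. Otherwise, $\ker A\cap\ker B$ has codimension at most two.
\end{lem}

\begin{proof}
Regarding $A,B$ as symmetric operators, we have $Av\wedge Aw=Bv\wedge Bw$ for all $v,w$. If $\rk A\le1$, then $\rk B\le1$. If $\rk A\ge2$, then $A$ and $B$ have the same range, hence the same kernel. Let $\rk A\ge3$ and $Av\neq0$, and choose $w,w'$ such that $Av,Aw,Aw'$ are independent. Then $Bv$ lies in the span of $Av,Aw$ and in the span of $Av,Aw'$, so it is a multiple of $Av$. Hence $B=\lambda A$, and $\lambda^2=1$.
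\end{proof}

\section{Proof of Theorem \ref{TH1}}

The following proposition is the algebraic basis of Theorems \ref{TH1} and \ref{TH2}. The case $H_3=H_4$ of the relation was studied in \cite{HH}.

\begin{prop}\label{four}
Let $\dim V=n$ and $3\le k\le n-3$. Let $H_1,\dots,H_4$ be positive definite forms on $V$ with
\begin{equation}\label{rel}
\wedge^kH_1+\wedge^kH_2=\wedge^kH_3+\wedge^kH_4 .
\end{equation}
Then at least one of the following holds:
\begin{itemize}
\item[\rm(I)] $\{H_1,H_2\}=\{H_3,H_4\}$;
\item[\rm(II)] $V=V_0\oplus V_1$ with $\dim V_0=n-2$, the sum is orthogonal for all four forms, and the four forms are proportional on $V_0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $D$ be the form in \eqref{rel}, and let $\mathcal S$ be the space of endomorphisms $X$ for which $X^{(k)}$ is self-adjoint for $D$. Let $m$ be the largest dimension of an eigenspace of $H_2$ relative to $H_1$, and define $m'$ in the same way for $(H_3,H_4)$. We may assume that $m\le m'$. Note that $n\ge6$.

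\medskip\noindent
(1) Suppose that $m\ge n-1$. Then $H_2=\mu H_1+t\,\zeta\otimes\zeta$ with $\mu>0$ and a linear form $\zeta$. We have
$$\wedge^k(cH_1+t\,\zeta\otimes\zeta)=c^k\wedge^kH_1+c^{k-1}t\,\Theta,$$
where $\Theta$ does not depend on $c$ and $t$. Hence $D=\wedge^kG$ for a form $G=cH_1+t'\zeta\otimes\zeta$ with $c=(1+\mu^k)^{1/k}$. The form $G$ is positive definite on $\ker\zeta$, and $\wedge^kG$ is positive definite, so $G$ is positive definite.

In the same way, $D=\wedge^kG'$, where $G'$ is obtained from $H_3$ and a linear form $\zeta'$. All products of $k$ eigenvalues of $G'$ relative to $G$ equal one, and $k<n$. Therefore $G'=G$. Each $H_a$ thus differs from a multiple of $G$ by a multiple of $\zeta\otimes\zeta$ or $\zeta'\otimes\zeta'$. We obtain (II) with $V_0\subset\ker\zeta\cap\ker\zeta'$ and its $G$-orthogonal complement $V_1$.

\medskip\noindent
(2) Now let $m\le n-2$. Let $W$ be an eigenspace of $(H_1,H_2)$. If $m=n-2$, we take the one of dimension $n-2$; otherwise $W$ is arbitrary. Let $W^\perp$ be its $H_1$-orthogonal complement. We claim that every $X\in\mathcal S$ preserves $W$ and $W^\perp$ and is $H_1$-self-adjoint on $W$.

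Choose a basis in which $H_1$ and $H_2$ are diagonal, with entries $x_r$ and $\mu_rx_r$. Then $d_I=x_I(1+\mu_I)$, and Lemma \ref{adj} gives
\begin{equation}\label{stab}
X_{sr}x_s(1+\mu_s\mu_J)=X_{rs}x_r(1+\mu_r\mu_J).
\end{equation}
For $e_r,e_s\in W$, this says $X_{sr}x_s=X_{rs}x_r$. Let $e_r\in W$ and $e_s\in W^\perp$. By the choice of $W$, the $n-2$ numbers $\mu_t$ with $t\ne r,s$ are not all equal. Since $1\le k-1\le n-3$, the product $\mu_J$ takes at least two values. So \eqref{stab} holds identically in $\mu_J$, and $\mu_r\ne\mu_s$ forces $X_{sr}=X_{rs}=0$. This proves the claim.

Let $W'$ be an eigenspace of $(H_3,H_4)$ and $0\ne v\in W'$. The $H_3$-orthogonal projection $X$ onto $\R v$ is self-adjoint for $H_3$ and for $H_4$, so $X\in\mathcal S$. Since $X$ has rank one, the claim shows that $v\in W$ or $v\in W^\perp$. In the first case $X$ is also $H_1$-self-adjoint, so $H_3(v,\cdot)$ is a multiple of $H_1(v,\cdot)$. It follows that $W'\subset W$ or $W'\subset W^\perp$. If $W'\subset W$, there are constants $c_a$ with
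\begin{equation}\label{common}
H_a(v,\cdot)=c_aH_1(v,\cdot),\qquad v\in W',\quad a=1,\dots,4 .
\end{equation}

If $m=n-2$, take $W'$ of dimension $m'\ge n-2>2=\dim W^\perp$. Then $W'=W$, and \eqref{common} gives (II).

\medskip\noindent
(3) It remains to treat the case $m\le n-3$. By (2), every eigenspace of $(H_3,H_4)$ lies in an eigenspace of $(H_1,H_2)$. Hence $m'\le n-3$, and the argument applies with the two pairs interchanged. So the two pairs have the same eigenspaces. By \eqref{common}, there is a basis $e_1,\dots,e_n$ of eigenvectors in which all four forms are diagonal. We order it so that each eigenspace corresponds to consecutive indices. With $x^a_r=H_a(e_r,e_r)$, relation \eqref{rel} reads
\begin{equation}\label{diag}
x^1_I+x^2_I-x^3_I-x^4_I=0,\qquad |I|=k .
\end{equation}

Call $\{r,s\}$ an {\it edge} if $e_r$ and $e_s$ lie in different eigenspaces. With an edge we associate the four vectors $P^a=(x^a_r,x^a_s)\in\R^2$. The vectors $P^1,P^2$ are independent, and so are $P^3,P^4$. The sets $\{r,r+n-3\}$, $r=1,2,3$, are three disjoint edges.

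Consider any three disjoint edges, with vectors $P^a_1,P^a_2,P^a_3$. Since $k-3\le n-6$, there is a $(k-3)$-set $J$ disjoint from them. By \eqref{diag} and multilinearity,
$$\sum_{a=1}^4\epsilon_a\,f_1(P_1^a)f_2(P_2^a)f_3(P_3^a)\,x^a_J=0,\qquad \epsilon=(1,1,-1,-1),$$
for all linear forms $f_1,f_2,f_3$ on $\R^2$. Choose $f_1,f_2\ne0$ with $f_1(P_1^3)=f_2(P_2^4)=0$. Since $f_3$ is arbitrary and $P_3^1,P_3^2$ are independent, we get
$$f_1(P_1^1)f_2(P_2^1)=0,\qquad f_1(P_1^2)f_2(P_2^2)=0 .$$
The form $f_1$ cannot vanish on both $P_1^1$ and $P_1^2$, and likewise for $f_2$. Hence either $P_1^3\parallel P_1^1$ and $P_2^4\parallel P_2^2$, or $P_1^3\parallel P_1^2$ and $P_2^4\parallel P_2^1$. This holds for every ordering of the three edges. Consequently, either
\begin{equation}\label{type}
P^3\parallel P^1\quad\text{and}\quad P^4\parallel P^2
\end{equation}
on all three edges, or the same holds with $3$ and $4$ interchanged. On any one edge, the two possibilities exclude each other.

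After relabelling, we may assume \eqref{type} for the three edges exhibited above. Then \eqref{type} holds for every triple of disjoint edges which contains one of them. Put $\lambda_r=x^3_r/x^1_r$. By \eqref{type}, $\lambda$ is constant on each edge of such a triple.

An index outside our three edges forms an edge with at least one element of the first edge. Replacing the first edge by this new one shows that $\lambda$ takes the same value at that index. Moreover, for two disjoint edges $\{r,s\}$, $\{r',s'\}$, at least one of the pairings $\{r,r'\},\{s,s'\}$ and $\{r,s'\},\{r',s\}$ consists of edges. Hence $\lambda$ takes the same value on all three edges.

Thus $H_3=\lambda H_1$, and in the same way $H_4=\lambda'H_2$. Now \eqref{diag} becomes $(1-\lambda^k)+(1-\lambda'^k)\mu_I=0$ for all $I$. Since $\mu_I$ is not constant, $\lambda=\lambda'=1$, which is (I).
\end{proof}

To prove Theorem \ref{TH1}, we put
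\begin{equation}\label{forms}
H_1=H_K(u),\quad H_2=H_K(-u),\quad H_3=H_L(u),\quad H_4=H_L(-u).
\end{equation}
Lemma \ref{local} gives \eqref{rel}. In case (II), $H_2$ has an eigenvalue of multiplicity at least $n-2=d-3$ relative to $H_1$. So (I) holds at every ordinary direction. The set of directions satisfying \eqref{locref} is closed, which gives the second assertion. \qed

\section{Proof of Theorem \ref{TH2}}

If $L$ is a local reflection of $K$, then Lemma \ref{local} shows that all projection functions agree. Equality of the volumes then follows from Theorem \ref{TH3}, whose proof is independent of this section.

For the main assertion, we dilate $L$ so that $\beta=1$, and we keep the notation \eqref{forms}. The proof has a local and a global part.

\begin{lem}\label{reduce}
Under the assumptions of Theorem \ref{TH2} with $\beta=1$, we have, for all $u$,
\begin{equation}\label{onetwo}
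H_1+H_2=H_3+H_4,\qquad \wedge^2H_1+\wedge^2H_2=\wedge^2H_3+\wedge^2H_4 .
\end{equation}
\end{lem}

\begin{proof}
(1) Let $j\ge3$. Then Proposition \ref{four} applies with $k=j$ at each $u$. In case (II), write $H_a=c_aG$ on $V_0$. Evaluating \eqref{wedge} on multivectors in $V_0$ gives
\begin{equation}\label{power}
c_3^j+c_4^j=c_1^j+c_2^j,\qquad c_3^i+c_4^i=\alpha(c_1^i+c_2^i).
\end{equation}

We first show that $\alpha=1$. This is clear if (I) holds somewhere, so assume that (II) holds everywhere. Let $\mu_1(u)\le\dots\le\mu_n(u)$ be the eigenvalues of $H_2$ relative to $H_1$. They are continuous and satisfy $\mu_r(-u)=1/\mu_{n+1-r}(u)$. By (II), $\mu_3=\mu_{n-2}=c_2/c_1$. Hence $\mu_3(-u)=1/\mu_3(u)$, and there is a direction with $c_1=c_2$. At this direction, \eqref{power} and the inequality between power means give $\alpha\le1$. Interchanging $K$ and $L$ gives $\alpha\ge1$.

In case (I), relations \eqref{onetwo} are trivial. In case (II), \eqref{power} with $\alpha=1$ implies $\{c_1,c_2\}=\{c_3,c_4\}$, by the strict convexity of $t\mapsto t^{j/i}$. We may assume that $c_3=c_1$ and $c_4=c_2$. Let $B_a$ be the restriction of $H_a$ to $V_1$. Evaluating \eqref{wedge} on $k$-vectors with exactly one factor in $V_1$ gives
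$$c_1^{k-1}(B_1-B_3)+c_2^{k-1}(B_2-B_4)=0,\qquad k=i,j .$$
If $c_1\ne c_2$, then $B_1=B_3$ and $B_2=B_4$, so (I) holds. If $c_1=c_2$, then $B_1+B_2=B_3+B_4$. Moreover, $j$-vectors with two factors in $V_1$ give $\wedge^2B_1+\wedge^2B_2=\wedge^2B_3+\wedge^2B_4$. Together these yield \eqref{onetwo}.

\medskip\noindent
(2) Let $(i,j)=(1,2)$, so that $n\ge4$. We only have to show that $\alpha=1$. Interchanging $K$ and $L$ if necessary, suppose that $\alpha<1$. Put
\begin{equation}\label{GAB}
G=\tfrac12(H_1+H_2),\qquad A=\tfrac12(H_1-H_2),\qquad B=\tfrac12(H_3-H_4).
\end{equation}
Then $H_3=\alpha G+B$ and $H_4=\alpha G-B$, and Lemma \ref{local} gives
\begin{equation}\label{gauss}
\wedge^2B=\wedge^2A+\kappa\wedge^2G,\qquad\kappa=1-\alpha^2>0 .
\end{equation}

We regard $A$ and $B$ also as $G$-self-adjoint operators. The map $B^{(2)}$ is self-adjoint for $\wedge^2B$ and $\wedge^2G$, hence for $\wedge^2A$. In a $G$-orthonormal eigenbasis of $A$, with eigenvalues $a_r$, Lemma \ref{adj} gives $B_{rs}(a_r-a_s)a_t=0$ for distinct $r,s,t$. If $A$ and $B$ did not commute, this would imply $\rk A\le2$, and in the same way $\rk B\le2$. We could then choose independent vectors $v\in\ker A$ and $w\in\ker B$, and \eqref{gauss} would fail on $v\wedge w$.

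So $A$ and $B$ have a common eigenbasis. The pairs $P_r=(b_r,a_r)$ of eigenvalues satisfy
$$[P_r,P_s]:=b_rb_s-a_ra_s=\kappa,\qquad r\ne s .$$
At least $n-1$ of them coincide. Indeed, if they are all proportional, they are all equal. If $P_1,P_2$ are independent, then $P_3=\dots=P_n$. This nonzero vector is independent of one of the first two, say of $P_1$, and then $P_2=P_4$.

The common value $(b,a)$ satisfies $b^2=a^2+\kappa>0$. Hence the second smallest and the second largest eigenvalue of $B$ coincide and are nonzero. Their common value is a continuous function of $u$, and it is odd, since $B$ is odd and $G$ is even. This is impossible on the connected set $S^{d-1}$.
\end{proof}

By \eqref{onetwo}, the forms in \eqref{GAB} satisfy $\wedge^2A=\wedge^2B$. The functions
$$f=h_K-h_L,\qquad g=h_K-h_{-L}$$
have the Hessians $A-B$ and $A+B$ on $u^\perp$. If one of these vanishes at $u$, then \eqref{locref} holds at $u$. Otherwise, Lemma \ref{BK} shows that their common kernel has codimension at most two. Theorem \ref{TH2} therefore follows from the next lemma.

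The lemma is modelled on the rigidity theorems for compact hypersurfaces of Sacksteder \cite{Sack} and Ferus \cite{Ferus}. The first part of its proof adapts an argument of Hartman and Nirenberg \cite{HN}.

\begin{lem}\label{ruled}
Let $d\ge5$, and let $f,g\in C^2(\R^d\setminus\{0\})$ be positively homogeneous of degree one. Put
$$W=\{x\ne0: D^2f(x)\ne0,\ D^2g(x)\ne0\}.$$
If $\ker D^2f\cap\ker D^2g$ has codimension at most two at each point of $W$, then $W=\emptyset$.
\end{lem}

\begin{proof}
Suppose that $W\ne\emptyset$. The map $F=(\nabla f,\nabla g)$ is of class $C^1$, and
$$x\in\ker DF(x)=\ker D^2f(x)\cap\ker D^2g(x).$$
Let $r\in\{1,2\}$ be the maximal rank of $DF$ on $W$, and let $W_r$ be the open subset of $W$ on which it is attained. We call the components of the level sets of $F$ in $W_r$ {\it leaves}. They are $C^1$ manifolds of dimension $d-r$ and are closed in $W_r$.

By the rank theorem, locally $F=(\Phi_1,\Phi_2)\circ\pi$ with a $C^1$ submersion $\pi$ to $\R^r$ and $C^1$ maps $\Phi_1,\Phi_2$. Since Hessians are symmetric, $\ker DF(x)$ is the orthogonal complement of the sum of the ranges of $D\Phi_1(\pi(x))$ and $D\Phi_2(\pi(x))$. It is therefore constant along each leaf, and it contains the points of the leaf. Thus every leaf is an open subset of a linear subspace of dimension $d-r$.

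Fix $x_0\in W_r$, and let $\mathcal L\subset\Lambda$ be its leaf and the corresponding subspace. For small $w\in\Lambda^\perp$, the subspace $\ker DF(x_0+w)$ is the graph of a linear map $M(w):\Lambda\to\Lambda^\perp$, with $M(0)=0$ and $M(w)x_0=w$. For $x\in\Lambda$ near $x_0$, the point $x+M(w)x$ is the solution near $x$ of $\pi=\pi(x_0+w)$ on $x+\Lambda^\perp$. By the implicit function theorem, it is a $C^1$ function of $w$. Applying this to a basis of $\Lambda$ close to $x_0$, we see that $M$ is $C^1$ near $0$. Let $J(x)$ be the derivative of $w\mapsto M(w)x$ at $0$. It is an endomorphism of $\Lambda^\perp$ which depends linearly on $x\in\Lambda$.

Join a point $x\in\mathcal L$ to $x_0$ by a path $\gamma$ in $\mathcal L$. For small $w$, the path $\gamma+M(w)\gamma$ stays in $W_r$ and in the subspace of the leaf through $x_0+w$, hence in that leaf. So $F(x+M(w)x)=F(x_0+w)$. Differentiating at $w=0$, we obtain
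\begin{equation}\label{ricc}
D^2f(x)J(x)=D^2f(x_0)|_{\Lambda^\perp},\qquad D^2g(x)J(x)=D^2g(x_0)|_{\Lambda^\perp}.
\end{equation}
By continuity, \eqref{ricc} holds at each point $x\ne0$ of the closure of $\mathcal L$. Both right sides are nonzero, and together they have rank $r$. Hence such a point lies in $W_r$, and so in $\mathcal L$. Since $\Lambda\setminus\{0\}$ is connected, $\mathcal L=\Lambda\setminus\{0\}$.

As $r\ge1$, there are two distinct leaves. Their subspaces meet only at the origin. This contradicts $2(d-r)\ge2d-4>d$.
\end{proof}

\section{Proof of Theorem \ref{TH3}}

Let $\mathrm{Val}_k^+$ be the space of even, continuous, translation invariant valuations which are homogeneous of degree $k$, with the topology of uniform convergence on bounded sets. By Alesker's irreducibility theorem \cite{Al}, every nonzero $GL(d)$-invariant subspace of $\mathrm{Val}^+_k$ is dense. The span of the valuations $v_k(\cdot,E)$ is invariant, since $v_k(TK,E)$ is a multiple of $v_k(K,T^{*}E)$, with a factor independent of $K$. Therefore
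\begin{equation}\label{dense}
v_k(K,\cdot)=v_k(L,\cdot)\quad\Longleftrightarrow\quad\varphi(K)=\varphi(L)\ \text{ for all }\varphi\in\mathrm{Val}_k^+ .
\end{equation}

Let $P(x,y,z,w)$ be a homogeneous polynomial of degree $k\le d$, and let $\mathcal C$ be a $(d-k)$-tuple of convex bodies. Define the number $V(P,\mathcal C)$ linearly in $P$ by the mixed volumes
$$V(x^ay^bz^cw^e,\mathcal C)=V(K[a],-K[b],L[c],-L[e],\mathcal C).$$
We write $P\equiv0$ if $V(P,\mathcal C)=0$ for all $\mathcal C$. Since $\mathcal C$ may contain copies of $\pm K$ and $\pm L$, the relation $P\equiv0$ implies $QP\equiv0$ for each homogeneous polynomial $Q$ of degree at most $d-k$.

The map $M\mapsto V(M[k],\mathcal C)+V(-M[k],\mathcal C)$ belongs to $\mathrm{Val}^+_k$. So the hypothesis and \eqref{dense} give
$$x+y\equiv z+w,\qquad x^2+y^2\equiv z^2+w^2 .$$
It follows that $(x+y)^2\equiv(z+w)^2$, and thus $xy\equiv zw$. The identity
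$$x^{k}+y^{k}=(x+y)(x^{k-1}+y^{k-1})-xy\,(x^{k-2}+y^{k-2})$$
now yields $x^k+y^k\equiv z^k+w^k$ for all $k\le d$, by induction.

For $k=d$, this says that $K$ and $L$ have the same volume. For $k<d$ and $E\in G(d,k)$, we take for $\mathcal C$ copies of the unit ball of $E^\perp$ and obtain $v_k(K,E)=v_k(L,E)$. The theorem follows from \eqref{dense} and McMullen's decomposition of a valuation into homogeneous parts \cite[Section 6.3]{S}. \qed

\section{Determination of convex bodies}

\begin{proof}[Proof of Corollary \ref{COR}]
In cases (a) and (b), relation \eqref{locref} holds on a nonempty open set, by Theorems \ref{TH2} and \ref{TH1}; note that the ordinary directions form an open set. On a smaller open set we have $H_L=H_K$ or $H_L=H_{-K}$. By analyticity, the same identity holds everywhere.

In case (c), $V_m(K|E)=V_m(L|E)$ for $m=1,2$ and all $E\in G(d,k)$. By Kubota's formula, the Radon transform of $v_m(K,\cdot)-v_m(L,\cdot)$ from $G(d,m)$ to $G(d,k)$ vanishes. This transform is injective for $m\le k\le d-m$; see \cite{Gr}. Hence (a) holds with $(i,j)=(1,2)$.
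\end{proof}

The last argument applies to all convex bodies. With Theorem \ref{TH3}, it shows that two bodies with congruent $k$-dimensional projections, $2\le k\le d-2$, always have the same volume. If they are of class $C^2_+$ and $d\ge5$, they are local reflections of each other.

We next list the local reflections of a given body. Put
$$U(K)=\{u\in S^{d-1}:H_K(u)\ne H_K(-u)\}.$$

\begin{prop}\label{count}
Let $K$ be of class $C^2_+$ with $h_K\in C^3(\R^d\setminus\{0\})$. The translation classes of local reflections of $K$ correspond bijectively to the even, locally constant functions $s:U(K)\to\{1,-1\}$.

Hence, for $d$, $i$, $j$ as in Theorem \ref{TH2}, $K$ is determined by $v_i$ and $v_j$ among bodies of class $C^2_+$, up to translation and reflection, if and only if the image of $U(K)$ in projective space is connected or empty.
\end{prop}

\begin{proof}
A local reflection $L$ defines such a function by $H_L(u)=H_K(s(u)u)$, and $s$ determines $H_L$.

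Conversely, let $s$ be given, and let $p$ be the odd part of $h_K$. Put $M=sD^2p$ on the cone over $U(K)$, and $M=0$ elsewhere in $\R^d\setminus\{0\}$. A segment between points with different values of $s$ meets the zero set of $D^2p$. Hence $M$ is locally Lipschitz. Almost everywhere, its derivative is $\pm D^3p$ or zero, so it is a symmetric tensor.

Since $\R^d\setminus\{0\}$ is simply connected, $M=DY$ for a $C^1$ vector field $Y$. The field $Y$ is homogeneous of degree zero because $M(x)x=0$, and it is even because $M$ is odd. So $q(x)=\langle Y(x),x\rangle$ is odd and homogeneous of degree one, with $\nabla q=Y$. The Hessian of $h_K-p+q$ on $u^\perp$ is $H_K(u)$ or $H_K(-u)$, as prescribed by $s$. This function is therefore the support function of the required body.
\end{proof}

Under a stronger hypothesis on $K$, no assumption on the second body is needed, and the case $d=4$ is included.

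\begin{prop}
Let $d\ge4$ and $h_K\in C^3(\R^d\setminus\{0\})$. Suppose that the set
$$\Omega=\{u\in S^{d-1}:\rk(H_K(u)-H_K(-u))\ge3\}$$
is dense and has a connected image in projective space. Then every convex body $L$ with the same functions $v_1$ and $v_2$ as $K$ is a translate of $K$ or of $-K$.
\end{prop}

\begin{proof}
Since $h_L+h_{-L}=h_K+h_{-K}$, the gradient of $h_L$ is locally Lipschitz on $\R^d\setminus\{0\}$. By the area formula, the surface area measures of the projections of $L$ have the densities used in the proof of Lemma \ref{local}. That proof and Fubini's theorem give \eqref{onetwo} for almost all $u$.

Let $p,q$ be the odd parts of $h_K,h_L$. By Lemma \ref{BK}, $D^2q=sD^2p$ almost everywhere on the cone over $\Omega$, with an even measurable function $s$ taking the values $\pm1$. The symmetry of third derivatives gives $(D^2p\,v)\wedge\nabla s=0$ in the sense of distributions, for each $v\in\R^d$. Locally we can choose $v,v'$ such that the $C^1$ fields $D^2p\,v$ and $D^2p\,v'$ are independent. Hence $\nabla s=0$.

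By the connectedness assumption, $s$ is constant, and so is the even field $\nabla q-s\nabla p$ on $\Omega$. Since $\Omega$ is dense, $q-sp$ is linear.
\end{proof}

\section{Final discussion}

Ordinary directions occur arbitrarily close to the ball. For
$$h_K(x)=\|x\|+\varepsilon\,x_d\sum_{r<d}r\,x_r^2/\|x\|^2$$
with small $\varepsilon>0$, the relative eigenvalues at $e_d$ are the distinct numbers $(1-2\varepsilon r)/(1+2\varepsilon r)$. By analyticity, they are distinct on a dense set. Thus Theorem \ref{TH1} and Corollary \ref{COR}(b) apply to $K$.

The smoothness in Theorem \ref{TH2} has to hold on the whole sphere. Let $P,P'$ be convex bodies in the same plane, with support functions $1+\sqrt3\,\varepsilon\cos3\theta$ and $1+\varepsilon\cos5\theta$. They have equal width functions and equal areas. Expanding the areas of projections into mixed areas shows that $B^d+P$ and $B^d+P'$, where $B^d$ is the unit ball, have the same $v_1$ and $v_2$. By Theorem \ref{TH3}, all their projection functions agree. Their support functions are analytic outside a subspace of codimension two, but \eqref{locref} fails on an open set.

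Analyticity cannot be replaced by $C^\infty$ in Corollary \ref{COR}(c). Counterexamples to the problem on congruent projections are due to Zhang \cite{Zh}; we include a smooth one for convenience and claim no novelty for it. Let $Q(u)=\sum q_ru_r^2$ with $q_1>q_2\ge\dots\ge q_{d-1}>q_d$. On the sphere, put
$$f=\operatorname{sgn}(u_1)\,\chi(Q),\qquad g=\operatorname{sgn}(u_d)\,\chi'(Q),$$
where $\chi,\chi'$ are smooth, supported in $(q_2,\infty)$ and $(-\infty,q_{d-1})$ respectively, and $f,g\not\equiv0$. The restriction of $Q$ to a subspace $E$ has at most one eigenvalue above $q_2$ and at most one below $q_{d-1}$. If $g$ does not vanish on $E$, the reflection of $E$ which reverses the lowest eigenvector preserves $f$ and reverses $g$. So the bodies with support functions $1+\varepsilon(f\pm g)$ have congruent projections onto every subspace.

Two restrictions remain in Theorem \ref{TH2}. The bound $j\le d-4$ comes from step (3) in the proof of Proposition \ref{four}, and we do not know how far it can be relaxed. The bound $d\ge5$ is used at the end of the proof of Lemma \ref{ruled}, where it fails for $d=4$ because $S^3$ contains disjoint great circles. We do not know whether, in $\R^4$, two bodies of class $C^2_+$ with the same projection functions must be local reflections of each other.

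\end{document}
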